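\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=.9in,vmargin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\syt}{syt}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sh}{\mathsf h}
\newcommand{\sg}{\mathsf g}
\newcommand{\sch}{\mathsf s}
\newcommand{\eps}{\varepsilon}

\title{Unimodality of $h^*$-vectors of integral polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Partial permutohedra, anti-blocking permutohedra and matroid independence polytopes are all integral polymatroids, that is, lattice polytopes cut out of the nonnegative orthant by a submodular function. We prove that every integral polymatroid of sufficiently large dimension has a unimodal $h^*$-vector. In particular, each of these three families has at most finitely many members for which unimodality fails. The proof expresses the $h^*$-polynomial in terms of descents of a random standard Young tableau. We control the middle coefficients with a Brunn--Minkowski estimate for lattice points, and the others with a sculpting argument and a Pl\"unnecke inequality.
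\end{abstract}
\maketitle

\section{Introduction}
Unimodality of a sequence is hard to prove when no symmetry says where the peak should be. For $h^*$-vectors of lattice polytopes, a regular unimodular triangulation forces the second half of the vector to decrease~\cite{At}, but it does not force unimodality~\cite{Fe}. De Loera, Haws and K\"oppe~\cite{DHK} conjectured unimodality for matroid base polytopes. Even the case of the hypersimplex was settled only very recently, by Adiprasito and Zhang~\cite{AZ}.

In this paper, we consider the same question for \emph{integral polymatroids}
\[P=\{x\in\RR_{\ge0}^d\mid x(S)\le f(S)\text{ for all }S\subseteq[d]\},\]
where $x(S)=\sum_{i\in S}x_i$, and $f$ is a nondecreasing, integer-valued, submodular function with $f(\varnothing)=0$. If $f$ is a matroid rank function, then $P$ is the independence polytope of the matroid. If $f(S)$ depends only on $|S|$, then $P$ is one of the anti-blocking permutohedra $\widehat\Pi(\mathbf z)$ of Behrend, Castillo, Chavez, Diaz-Lopez, Escobar, Harris and Insko~\cite{PP}. These include the partial permutohedra $\mathcal P(m,n)$ of Heuer and Striker~\cite{HS}.

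The $h^*$-polynomial is known to be real-rooted for Pitman--Stanley polytopes~\cite{AFM}, for $\mathcal P(m,n)$ with $n\ge m-1$~\cite{LZ}, and for generalized parking function polytopes~\cite{HLTV}. These are Minkowski sums of simplices, for which Postnikov's formula~\cite{Po} gives the Ehrhart polynomial. As observed in~\cite{PP}, that approach does not appear to reach $\mathcal P(m,n)$ with $n<m-1$. Real-rootedness, and hence unimodality, is conjectured for all integral polymatroids in~\cite[Conjecture~6.3]{PF}. Our main result is as follows.

\begin{theorem}\label{main}
There is a constant $d_0$ such that every integral polymatroid of dimension at least $d_0$ has a unimodal $h^*$-vector.
\end{theorem}

\begin{corollary}\label{cor}
The $h^*$-vector is unimodal for the independence polytopes of all but finitely many loopless matroids, and for all but finitely many lattice polytopes $\widehat\Pi(\mathbf z)$. In particular, it is unimodal for all but finitely many $\mathcal P(m,n)$.
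\end{corollary}

The proof is by compactness and gives no value for $d_0$. It concerns independence polytopes, and does not settle the conjecture of~\cite{DHK} for base polytopes.

In Section~\ref{s2}, we collect background material. In Section~\ref{s3}, we write the $h^*$-polynomial as a sum of real-rooted descent polynomials multiplied by powers of $1-z$. This combines a change of variables of Berget, Eur, Spink and Tseng~\cite{BEST} with a positivity theorem of Larson and Stapledon~\cite{LS}. In Section~\ref{s4}, we obtain two estimates for numbers of lattice points.

In Section~\ref{s5}, we use these estimates to compare consecutive coefficients. In Section~\ref{s6}, we treat polymatroids with a large flat of rank one, and complete the proofs. The idea of studying an $h^*$-vector as a mixture of real-rooted distributions, by way of their means, is also the basis of~\cite{AZ}. There the means differ by a bounded amount on average. We bound their fluctuation only by a multiple of $\sqrt d$, and our sum has signs.

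\section{Background}\label{s2}
\subsection{Polymatroids and densities}
We always assume that $f(\{i\})\ge1$ for all $i$, so that $\dim P=d$. A \emph{flat} is a set which is maximal for its rank. The inequalities for flats suffice to define $P$, and there are at most $(d+1)^k$ flats of rank at most $k$. We write $P|_S$ and $P/S$ for restriction and contraction, and recall that $P|_S\times P/S\subseteq P$.

Let $S_0=\varnothing$, and let $S_l$ be the largest set $S\supsetneq S_{l-1}$ which maximizes $|S\setminus S_{l-1}|/(f(S)-f(S_{l-1}))$. The $S_l$ are flats and the maximal ratios decrease with $l$. The $l$th ratio is the \emph{density} $\rho_i$ of each $i\in S_l\setminus S_{l-1}$. The point $(1/\rho_i)_i$ lies in $P$ and is tight for every $S_l$~\cite{Fu}. With $Q=\{x\ge0\mid x(S_l)\le f(S_l)\text{ for all }l\}$, we have $\prod_i[0,1/\rho_i]\subseteq P\subseteq Q\subseteq\{x\ge0\mid\sum\rho_ix_i\le d\}$, and so
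\begin{equation}\label{box}
\textstyle\prod_i\rho_i^{-1}\le\vol P\le\vol Q\le e^d\prod_i\rho_i^{-1}.
\end{equation}
Listing the $l$th ratio $f(S_l)-f(S_{l-1})$ times gives real numbers $r_1\ge r_2\ge\cdots$ with sum $d$.

\subsection{The $h^*$-vector}
Let $L(t)$ and $L^\circ(t)$ count the lattice points in $tP$ and in its interior, and let $v=d!\vol P$. We work with $h(z)=\sum_kh_kz^k=h^*(z)/v$, which is the generating function of a random variable $X$. By definition and by reciprocity,
\begin{equation}\label{series}
v\,h(z)=(1-z)^{d+1}\sum_{t\ge0}L(t)z^t\quad(0<z<1),\qquad v\,h(z)=(z-1)^{d+1}\sum_{t\ge1}L^\circ(t)z^{-t}\quad(z>1).
\end{equation}
Hence $h$ has degree $d-\lfloor r_1\rfloor$, and
\begin{equation}\label{tails}
v\,\PP(X\le k)\le L(k),\qquad v\,\PP(X>k)\le L^\circ(d-k).
\end{equation}
Integral polymatroids have regular unimodular triangulations~\cite{BL}, so \cite[Theorem~1.3]{At} gives
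\begin{equation}\label{half}
h_k\ge h_{k+1}\quad\text{for }k\ge d/2.
\end{equation}
We put $\nabla h_k=h_k-h_{k-1}$. For $\iota\in\{0,1\}$, we let $N_\iota(B)$ count the lattice points of $B$ with all coordinates at least $\iota$. Note that $N_1((t-1)P)\le L^\circ(t)\le N_1(tP)\le\vol(tP)$.

\subsection{Real-rooted polynomials}
A real-rooted probability generating function $q$ describes a sum of independent Bernoulli variables, and we call it a \emph{Bernoulli sum}. Let its mean and variance be $m$ and $V$. Its coefficients are strictly log-concave on their support, each mode differs from $m$ by less than one~\cite{Da}, and $|q(e^{i\theta})|\le e^{-V(1-\cos\theta)}$. Its \emph{tilt} $q(z\,\cdot)/q(z)$ by $z=e^s$ is again a Bernoulli sum, whose mean and variance are within a factor $e^{|s|}$ of $m$ and $V$.

Call $\pi(t)=\frac w{n!}\prod_{i=1}^n(t+c_i)$ \emph{admissible}, of \emph{weight} $w>0$, if $n=0$ or the values of the $c_i$ form an interval of integers containing $0$ or $1$. Then $\sum_{t\ge0}\pi(t)z^t=w\,q_\pi(z)/(1-z)^{n+1}$ for a Bernoulli sum $q_\pi$~\cite[Theorem~4.4.1]{Br}. Its degree is $n-\max(0,c_1,\dots,c_n)$, and
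\begin{equation}\label{abs}
w\,q_\pi(z)=|1-z|^{n+1}\sum_t|\pi(t)|z^t,
\end{equation}
summed over $t\ge0$ if $0<z<1$ and over $t<0$ if $z>1$. For $n\ge2$, comparing the three leading coefficients in $\pi(t)=w\sum_kq_{\pi,k}\binom{t+n-k}n$ gives
\begin{equation}\label{moments}
m=\frac{n+1}2-\overline c,\qquad V=\frac{n+1}{12}-\frac{\overline{c^2}-\overline c^{\,2}}{n-1},
\end{equation}
where bars denote averages over the $c_i$. The Schur function value $\sch_\mu(1^t)$ is admissible, the $c_i$ being the contents of $\mu$. Its weight is the number $\syt(\mu)$ of standard tableaux. For $\mu\ne\varnothing$, its Bernoulli sum $q_\mu$ is the law of one plus the number of descents of a uniform standard tableau~\cite[Section~7.19]{St}. We write $m_\mu$ and $V_\mu$ for the mean and variance.

Suppose that $n\to\infty$, and that the multiset of the $c_i$ splits into intervals with left endpoints $o(n)$, the $k$th longest having length $(p_k+o(1))n$. By~\eqref{moments}, $m/n$ and $V/n$ tend to
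\begin{equation}\label{limits}
\bar m=\tfrac12\bigl(1-\textstyle\sum p_k^2\bigr),\qquad \bar V=\tfrac1{12}-\tfrac13\sum p_k^3+\tfrac14\bigl(\sum p_k^2\bigr)^2.
\end{equation}
With $y=\sum p_k^2\ge p_1^2$, we have $\bar V\ge\frac1{12}-\frac13p_1y+\frac14y^2$. Therefore $\bar V\ge\frac1{18}$ if $p_1\le\frac12$, and $\bar V$ is bounded away from $0$ if $p_1$ is bounded away from $1$.

\subsection{Conventions}
From now on, $P$ runs through a sequence of integral polymatroids with $d\to\infty$. We pass to subsequences freely, and assume that $r_k/d\to p_k$ for every $k$. The constants $\bar m$ and $\bar V$ are given by~\eqref{limits} for these $p_k$. Statements are meant for large $d$, and $c,C$ are positive constants which may depend on the sequence. A quantity is \emph{negligible} if it is $O(e^{-Kd})$ for every $K$.

\section{A tableau formula for the $h^*$-polynomial}\label{s3}
\subsection{Schur classes}
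We recall the Chow ring of the permutohedral variety $X_I$, for a set $I$ of size $n$ (see~\cite{BEST}). It consists of the continuous functions $\phi$ on $\RR^I$ which agree with a polynomial $\phi_\sigma$ on each cone $x_{\sigma_1}\ge\dots\ge x_{\sigma_n}$, modulo the ideal generated by the $x_i$. The degree $\int\phi$ is the value at $x=0$ of $\sum_\sigma\phi_\sigma/\prod_i(x_{\sigma_i}-x_{\sigma_{i+1}})$. The torus-invariant divisors are $D_F\cong X_F\times X_{I\setminus F}$.

Let $B\subseteq\RR^I$ be a lattice generalized permutohedron, with vertex $b_\sigma$ dual to the cone $\sigma$. Define a homomorphism $\phi\mapsto\phi(B)$ from symmetric functions to the Chow ring by sending the $k$th power sum to $(\sum_ib_{\sigma,i}x_i^k)_\sigma$. The complete symmetric functions give
\[\mathsf H(B)=\sum_k\sh_k(B)=\Bigl(\prod_i(1-x_i)^{-b_{\sigma,i}}\Bigr)_\sigma.\]
The class $\phi(B)$ is invariant under lattice translations. It is linear in the indicator function of $B$, because the indicator function of $b_\sigma$ is. It vanishes in degrees above $\dim B$, being pulled back from a product of permutohedral varieties of that dimension.

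We use the following result of Larson and Stapledon~\cite[Corollary~1.10]{LS}, written with the description of Schur coefficients from~\cite{BEST}: \emph{if $B$ is a matroid base polytope, then $\int\sch_\mu(B)\ge0$ for every partition $\mu$ of $n-1$.}

\begin{lemma}\label{positive}
For any lattice generalized permutohedron $B$ and effective cycle $Z$, we have $\int\sch_\mu(B)Z\ge0$.
\end{lemma}
\begin{proof}
The unit cubes subdivide $B$ into translates of matroid base polytopes, which gives the case $Z=1$. In general we may take $Z$ to be a torus-invariant subvariety. This is a product of permutohedral varieties, and the corresponding face of $B$ is a product of generalized permutohedra. Each power sum restricts to the sum of the power sums of the factors. Thus $\sch_\mu(B)$ restricts to a nonnegative combination of products of Schur classes.
\end{proof}

\subsection{The formula}
Lift $P$ to a generalized permutohedron on $I=\{0\}\cup[d]$ by adding the coordinate $-\sum_ix_i$. Its support function and the function $\max_{i\in I}x_i$ give nef classes
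\[\omega=\sh_1(P)=\sum_{\varnothing\ne F\subseteq[d]}f(F)D_F,\qquad\alpha=\sum_{\varnothing\ne F\subseteq[d]}D_F.\]
In particular, $\omega-\alpha$ is effective. For an effective cycle $Z$, put
\[\Psi_Z=\sum_\mu\Bigl(\int\sch_\mu(P)Z\Bigr)\sch_\mu,\qquad w_Z(\mu)=\frac{\syt(\mu)}v\int\sch_\mu(P)Z,\qquad A_Z=\sum_\mu w_Z(\mu)q_\mu.\]
The Cauchy identity gives $\Psi_Z(1^t)=\int\mathsf H(P)^tZ$. Write $A=A_1$. Since $\int\omega^d=v$, the numbers $w_1(\lambda)$ define a random partition $\lambda$ of $d$. Let $\mathsf T$ be a uniform standard tableau of shape $\lambda$. If $Z$ has codimension $j$ and $\omega^j-Z$ is also effective, then Lemma~\ref{positive} and the Pieri rule give
\begin{equation}\label{dom}
w_Z(\mu)\le\PP(\text{the entries }1,\dots,d-j\text{ of }\mathsf T\text{ have shape }\mu).
\end{equation}
This applies to any product of $j$ nef classes $\beta$ for which $\omega-\beta$ is effective.

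\begin{theorem}\label{formula}
We have $L(t)=\int\mathsf H(P)^t/(1-\alpha)$, and hence
\begin{equation}\label{expand}
h(z)=\sum_{j=0}^d(1-z)^jA_{\alpha^j}(z).
\end{equation}
Furthermore, $h=U+W$ and $A=U+zW$ for polynomials $U,W$ with nonnegative coefficients. In particular,
\begin{equation}\label{compare}
h_k\le A_k+A_{k+1}\quad\text{and}\quad A_k\le h_{k-1}+h_k.
\end{equation}
\end{theorem}
\begin{proof}
By Brion's theorem, the lattice points of the lift of $tP$ have generating function $\sum_\sigma T^{tb_\sigma}/\prod_i(1-T_{\sigma_{i+1}}/T_{\sigma_i})$. Following~\cite{BEST}, substitute $T_i=1/(1-x_i)$. The $\sigma$ term becomes
\[\prod_{i\in I}(1-x_i)\cdot\frac{\mathsf H(P)_\sigma^t}{(1-x_{\sigma_1})\prod_i(x_{\sigma_i}-x_{\sigma_{i+1}})},\]
and evaluating the sum at $x=0$ gives the first claim.

Let $P'$ be $P$ minus the facets not containing the origin. The lattice points of $tP'$ are those of $tP-\eps(1,\dots,1)$. In Brion's formula, this translation multiplies the $\sigma$ term by $T_0/T_{\sigma_1}$, which cancels $1-x_{\sigma_1}$. So $tP'$ has $\Psi_1(1^t)$ lattice points. Now triangulate $P$ by coning from the origin, and make the simplices half-open using a generic interior point. Each simplex keeps its facet opposite the origin, and removing these facets gives $P'$. This raises the height of each lattice point of a fundamental parallelepiped by $0$ or $1$.
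\end{proof}

We say that a partition is \emph{tall} if it has at least $d/\sqrt{\log d}$ rows.

\begin{lemma}\label{shape}
The probability that $\lambda$ is tall is negligible. With probability one, $\lambda_1+\dots+\lambda_k\ge r_1+\dots+r_k$ for all $k$.
\end{lemma}
\begin{proof}
For $x\in\NN^d$, consider the minimum of $\|x-y\|_1$ over lattice points $y\in P$ with $x(S_l)\le y(S_l)$ for all $l$. This is an infimal convolution of M$^\natural$-convex functions, restricted to an orthant, so it is M$^\natural$-convex~\cite[Chapter~6]{Mu}. It is finite exactly on $Q$ and zero exactly on $P$. It therefore induces a subdivision of $Q$ into lattice generalized permutohedra (after lifting), one of which is $P$. By Lemma~\ref{positive}, $\int\sch_\lambda(P)\le\int\sch_\lambda(Q)$.

The polytope $Q$ is a Minkowski sum of $f([d])$ coordinate simplices, and those after the $f(S_l)$th lie in $\RR^{[d]\setminus S_l}$. By the Cauchy identity, $\sum_\lambda(\int\sch_\lambda(Q))\sch_\lambda=\sum_bn_b\sh_b$, where the $n_b\ge0$ are their mixed volumes. If $n_b>0$, then $b_1+\dots+b_{f(S_l)}\ge|S_l|$. This gives the second claim for $k=f(S_l)$, and then for all $k$ by concavity.

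A uniform word of content $b$ has a strictly decreasing subsequence of length $\ell$ with probability at most $2^d/\ell!$. By the RSK correspondence and~\eqref{box}, $\lambda$ has at least $\ell$ rows with probability at most $(2e)^d/\ell!$.
\end{proof}

\subsection{Sculpting in bounded rank}
The sum~\eqref{expand} has too much cancellation when $z$ is far from $1$. We will remove the cause of this using the next lemma, which applies the sculpting strategy of~\cite{PP} in a valuative form similar to that of~\cite{DF}. Put $\sg_a=\prod_k(\sh_0+\dots+\sh_{a_k})$, so that $\sg_a(1^t)=\prod_k\binom{t+a_k}{a_k}$.

\begin{lemma}\label{sculpt}
Let $B$ be the base polytope of an integral polymatroid of rank $r\le R$ on $n\le d$ elements, where $R$ is fixed. Let $\Xi_i=\sum_\mu(\int\sch_\mu(B)\alpha^i)\sch_\mu$, where $\alpha$ is the maximum of the $n$ coordinates. Then $\sum_i\Xi_i=\sum_ab_a\sg_a$, summed over partitions with $n-R\le|a|<n$, and for every integer $t$,
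\[\sum_a|b_a\,\sg_a(1^t)|\le d^{O(1)}\sum_{i\le R}|\Xi_i(1^{t'})|,\]
where $t'=t+R$ if $t\ge0$ and $t'=t$ otherwise.
\end{lemma}
\begin{proof}
Let $x\ge0$ have coordinate sum $r$, and suppose that $x\notin B$. Let $G^*$ be a flat maximizing $x(G)-f(G)$. If $x$ violates the inequality of a flat $G$, then by submodularity it violates that of $G\cap G^*$. So the poset of violated flats is contractible. On the simplex of all such $x\ge0$ with sum $r$, we obtain
\[[x\in B]=\sum_{G_1\subsetneq\dots\subsetneq G_k}(-1)^k\prod_l\bigl(1-[x(G_l)\le f(G_l)]\bigr),\]
summed over all chains of nonempty proper flats, including the empty chain.

Expanding writes $B$ as a signed sum of $d^{O(1)}$ polytopes $\Delta_{I_1}+\dots+\Delta_{I_r}$, where $[n]=I_1\supseteq\dots\supseteq I_r$ and $\Delta_I$ is the convex hull of the unit vectors indexed by $I$. By the formula for mixed volumes of simplices~\cite[Section~9]{Po}, such a polytope contributes the sum of $\sh_b$ over all $b\in\NN^r$ with $b_k+\dots+b_r<|I_k|$ for all $k$. Substitute $\sh_j=\sg_j-\sg_{j-1}$, with $\sg_{-1}=0$. Only the first constraint involves $b_1$, so the terms with $|a|<n-r$ cancel. This gives the expansion, with $\sum|b_a|\le d^{O(1)}$.

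The $\sg_a$ form a basis, and $\sch_\mu$ is a combination of the $\sh_\nu$ with $\nu$ dominating $\mu$. So if $b_a\ne0$, then there are such $\mu$ and $\nu$ with $\nu_k-a_k\in\{0,1\}$ after reordering $a$, and with $\sch_\mu$ occurring in some $\Xi_i$. Here $i\le R$, the partition $\mu$ has at most $R$ rows, and its coefficient is a positive integer. By log-concavity of binomial coefficients, $|\sg_a(1^t)|$ is at most $\prod_k\binom{t+\mu_k}{\mu_k}$ for $t\ge0$, and at most $\prod_k\binom{|t|}{\mu_k}$ for $t<0$. The hook product of $\mu$ is at most $\prod_k(\mu_k+R)!$, so both bounds are at most $d^{O(1)}|\sch_\mu(1^{t'})|$. Finally, the terms of $\Xi_i(1^{t'})$ all have the same sign.
\end{proof}

\section{Lattice point estimates}\label{s4}
\subsection{Comparison with a product of simplices}
Put $\gamma=1/40$ and $\Lambda=d^{1-\gamma}$. The set $S=\{i\mid\rho_i>\Lambda\}$ is a flat of rank $R\le d^\gamma$. With $a_k=\lfloor r_k\rfloor$, define the admissible polynomial
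\[\Pi(t)=t^{d-a_1-\dots-a_R}\prod_{k=1}^Rt(t+1)\cdots(t+a_k-1).\]
The mean of $q_\Pi$ is $(\bar m+o(1))d$. For functions on $\NN$, write $F\approx G$ if each is at most $e^{O(\Lambda)}$ times the other evaluated at $t+O(\Lambda)$, uniformly in $t$.

\begin{proposition}\label{product}
We have $L(t)\approx\vol(P)\,\Pi(t)$ and $L^\circ(t)\approx\vol(P)\,|\Pi(-t)|$. Hence $h(z)$ and $A(z)$ both equal $e^{O(\Lambda)}q_\Pi(z)$, uniformly on compact subsets of $(0,\infty)$.
\end{proposition}
\begin{proof}
We estimate $N_\iota(tP)$, using upper signs for $\iota=0$ and lower signs for $\iota=1$. By monotonicity, it suffices to treat $t\ge\Lambda+\iota r_1$. Put $g(t,\rho)=\exp\bigl(\rho^{-1}\int_0^\rho\log(t\pm y)\,dy\bigr)$.

\smallskip\noindent\textbf{(1).} Let $B$ be an integral polymatroid on at most $d$ elements, with rank at most $2d^{2\gamma}$ and densities $\rho_i\le r_1$. Take independent geometric variables $x_i\ge\iota$ with means $t/\rho_i$. A point $x$ has probability
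\[M^{-1}\exp\Bigl(-\sum_i\theta_i(x_i-t/\rho_i)\Bigr),\quad\text{where}\quad M=\prod_i\frac e{\rho_i}\,g(t,\rho_i),\quad\theta_i=|\log(1\pm\rho_i/t)|.\]
The $\theta_i$ decrease along the chain of flats defining the densities. Summation by parts shows that the exponent is nonnegative on $tB$, so $N_\iota(tB)\le M$.

Suppose that all $\rho_i>\Lambda$. By Bernstein's inequality and a union bound, with probability at least $1/2$, every flat $F$ has $|x(F)-\EE x(F)|\le td^{2/3}/\Lambda$. Then $x\in(1+d^{-\gamma})tB$, and the exponent is $O(\Lambda)$ since $\theta_i\le2d^2/(\Lambda t)$. Thus $N_\iota((1+d^{-\gamma})tB)\ge e^{-O(\Lambda)}M$.

If all $\rho_i\ge d^{3/4}$, the same argument with exponential variables of means $1/\rho_i$, and deviations at most $d^{-1/12}$, gives
\begin{equation}\label{lowvol}
\vol B\ge e^{-O(\Lambda)}\textstyle\prod_i(e/\rho_i).
\end{equation}
This extends to arbitrary densities. Indeed, at most $2d^{3/4+2\gamma}\le\Lambda$ elements have smaller density, and we apply~\eqref{box} to the contraction onto them.

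\smallskip\noindent\textbf{(2).} Let $x$ be a lattice point of $tP$, and put $t'=(1+d^{-\gamma})(t+\Lambda)$. Choose $F\supseteq S$ to maximize $x(F\setminus S)+|F\setminus S|-t'(f(F)-f(S))$. Then $F$ is a flat, and $(x_i+1)_{i\notin F}$ lies in $t'(P/F)$. The maximum is nonnegative, so $t'(f(F)-f(S))\le(t+\Lambda)f(F)$, which gives $f(F)\le2d^{2\gamma}$. Hence
\[N_\iota(tP)\le\sum_FN_\iota(tP|_F)\vol(t'(P/F)),\]
summed over $e^{O(\Lambda)}$ flats. The densities of $P|_F$ are those of $P$ on $S$, and are at most $\Lambda$ on $F\setminus S$. Apply the upper bound of step~(1) to $P|_F$, and apply~\eqref{lowvol} to $(P|_F)/S$. We obtain
\[N_\iota(tP)\le e^{O(\Lambda)}c_P\,(t+\Lambda)^{d-|S|}\prod_{i\in S}g(t,\rho_i),\qquad c_P=\vol(P/S)\prod_{i\in S}\frac e{\rho_i}.\]

\smallskip\noindent\textbf{(3).} A matching lower bound comes from $P|_S\times P/S\subseteq P$. We use step~(1) for $P|_S$, together with $N_\iota(t(P/S))\ge\vol((t-\Lambda)(P/S))$. Multiplying $t$ by $1+d^{-\gamma}$ costs at most a factor $e^\Lambda$ and a shift by $\Lambda$. Comparing sums with integrals gives $t^{d-|S|}\prod_{i\in S}g(t,\rho_i)=e^{O(\Lambda)}|\Pi(\pm t)|$. So $N_\iota(tP)\approx c_P|\Pi(\pm t)|$, and letting $t\to\infty$ gives $c_P=e^{O(\Lambda)}\vol P$.

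The last assertion follows from~\eqref{series},~\eqref{abs} and Theorem~\ref{formula}.
\end{proof}

\begin{corollary}\label{lln}
For each $\eps>0$, the inequalities $|m_\lambda-\bar md|\le\eps d$ and $|V_\lambda-\bar Vd|\le\eps d$ hold with probability at least $1-e^{-cd}$. In particular, $X/d\to\bar m$ in probability.
\end{corollary}
\begin{proof}
There are $e^{O(\sqrt d)}$ partitions of $d$, so it suffices to consider a sequence of partitions with $w_1(\lambda)\ge e^{-o(d)}$ and $\lambda_k/d\to p'_k$. By Lemma~\ref{shape}, they are not tall, and the partial sums of $p'$ are at least those of $p$. The inequality $\Psi_1(1^d)\le L(d)$ and Proposition~\ref{product} give $\sum\phi(p'_k)\le\sum\phi(p_k)$, where $\phi(x)=\int_0^x\log(1+y)\,dy$. As $\phi$ is increasing and strictly convex, $p'=p$. Now use~\eqref{limits}.
\end{proof}

\subsection{A Brunn--Minkowski estimate}
Near $z=1$ we need a much more precise bound, but only from one side. Let $k\in\{1,2\}$. Let $B_1\subseteq B_k\subseteq2B_1$ be integral polymatroids in $\RR^n$, with every flat of $B_1$ a flat of $B_k$. Let $\kappa\in\RR^k$ have bounded entries which are at least $1$. Put $B_t=\sum_lt_lB_l$ and
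\[Z_\iota(s)=\sum_{t\in\NN^k}N_\iota(B_t)e^{-s\kappa\cdot t},\qquad Z_*=\int_{t\ge0}\vol(B_t)e^{-\kappa\cdot t}\,dt.\]

\begin{proposition}\label{bm}
There is $b\ge0$ such that $Z_\iota(s)\le\mathcal E\,Z_*s^{-n-k}e^{(1-2\iota)bs}$ for $0<s\le1$ and $\iota\in\{0,1\}$, where $\mathcal E\le2e^{Cs\sqrt n}$. If $n\to\infty$ and $s=O(n^{-1/2})$, then $\mathcal E\le1+o(1)$.
\end{proposition}
\begin{proof}
Let $f$ and $f_t$ be the rank functions of $B_k$ and $B_t$. Let $K_t\subseteq\RR^n$ be defined by $y(F)\le f_t(F)$ for the flats $F$ of $B_k$, with no sign conditions. By Pr\'ekopa's theorem,
\[\psi(\eps)=\int_{t\ge0}\vol\{y\in K_t\mid y\ge-\eps\}\,e^{-\kappa\cdot t}\,dt\]
is log-concave. It is nondecreasing, and $\psi(\eps)\le e^{Cn\eps}\psi(0)$ for $\eps>0$ because $nB_1$ contains the unit cube. So $\psi(\eps)\le Z_*e^{2b\eps}$ for all real $\eps$, with $0\le b\le Cn$.

Put $\|w\|=\max_F|w(F)|/f(F)$ over nonempty flats. Let $K$ be $K_t$ with $t_1$ increased by $2\tau$, so that $K_t+w\subseteq K$ whenever $\|w\|\le\tau$. For $U$ uniform on $[-\frac12,\frac12]^n$, put
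\[\Phi=\vol\{y\in K\mid y\ge\iota-\tfrac12\}=\EE\,\#\{x\in\mathbb Z^n\mid x\ge\iota,\ x+U\in K\}.\]
By monotonicity and scaling, $\sum_t\Phi\,e^{-s\kappa\cdot t}\le e^{Cs(\tau+1)}s^{-n-k}\psi((\frac12-\iota)s)$. Clearly $\Phi\ge\PP(\|U\|\le\tau)N_\iota(B_t)$, so Lemma~\ref{vc} with $\tau=C\sqrt n$ proves the first bound.

For the second bound, the terms with $\sum t_l<n^{5/4}$ may be discarded. Each is at most $(2n^{5/4})^n\vol B_k$, whereas the claimed bound is at least $(cn^{3/2})^n\vol B_k$. For the other terms and fixed $\eps>0$, we show that $\Phi\ge(1-5\eps)N_\iota(B_t)$ when $\tau=3\eps\sqrt n$.

Let $j=\lceil n^{0.9}\rceil$, and note that $B_t$ contains $\frac12n^{5/4}$ times the standard simplex. A restriction of $B_t$ to $n-j$ coordinates therefore has volume at most $(2n^{-1/4})^j\vol B_t$. For $B_t$ and its restrictions, $N_\iota$ and the volume agree up to a factor $e^{O(n^{3/4})}$. So the fraction of points counted by $N_\iota(B_t)$ which have at least $j$ coordinates equal to $\iota$ is at most $\binom nj(2n^{-1/4})^je^{O(n^{3/4})}=o(1)$.

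Take the partition given by Lemma~\ref{vc} for $\eps^2$. Let $\eta_i$ be the average of $U$ over the block of $i$ if that block has at least $n^{0.95}$ elements, and $0$ otherwise. The event $\mathcal G$ that $\|U-\eta\|\le\eps\sqrt n$ and all $|\eta_i|\le n^{-0.46}$ has probability at least $1-2\eps$. Given $U$, choose independent $w_i\in\{0,\operatorname{sgn}\eta_i\}$ with means $\eta_i$.

If $\|U-w\|\le\tau$, then each lattice point $y\in K_t$ with $y\ge\iota+w$ gives a point $y-w$ counted by $\Phi$. Since $K_t$ is closed under decreasing coordinates, each $x$ counted by $N_\iota(B_t)$ equals $\max(y,\iota)$ for exactly $\prod_{x_i=\iota}(1-w_i)$ such $y$. Hence
\[\Phi\ge\sum_x\EE\Bigl[1_{\mathcal G}\,\PP_x(\|U-w\|\le\tau)\prod_{x_i=\iota}(1-\eta_i)\Bigr],\]
where $\PP_x$ is the law of $w$ given $U$, reweighted by $\prod_{x_i=\iota}(1-w_i)$.

Suppose that $x$ has fewer than $j$ coordinates equal to $\iota$, and that $\mathcal G$ holds. Under $\PP_x$ the $w_i$ are independent, and their means differ from the $\eta_i$ by at most $n^{0.44}$ in total. Their block sums have variance $O(n^{0.54})$. By Lemma~\ref{vc}, $\PP_x(\|U-w\|\le\tau)\ge1-2\eps$. Finally, $\mathcal G$ is invariant under $U\mapsto-U$, and the average of $\prod(1-\eta_i)$ and $\prod(1+\eta_i)$ is at least $\prod(1-\eta_i^2)^{1/2}=1-o(1)$.
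\end{proof}

\section{The $h^*$-vector with $p_1<1$}\label{s5}
In this section we assume that $p_1<1$, so that $\bar m$ and $\bar V$ are positive. We first show that the coefficients of $h$ cannot oscillate rapidly.

\subsection{Decay away from the positive axis}
\begin{proposition}\label{decay}
For $z_0>1$ and $\theta_0>0$, there is $c>0$ such that $|h(ze^{i\theta})|\le e^{-cd}A(z)$ whenever $z_0^{-1}\le z\le z_0$ and $\theta_0\le|\theta|\le\pi$.
\end{proposition}
\begin{proof}
We choose small constants $\eps$, $\eta$ and $\delta$, in this order. The flat $G=\{i\mid\rho_i>\delta d\}$ has rank at most $R=\lceil1/\delta\rceil$. Let $\beta$ be the nef class $\max_{i\in I\setminus G}x_i$, so that $\alpha-\beta=\sum_{\varnothing\ne F\subseteq G}D_F$. Then $L=\sum_jL_j$, where
\[L_j(t)=\int\mathsf H(P)^t\beta^j\Bigl(1+\sum_{\varnothing\ne F\subseteq G}\frac{D_F}{1-\alpha}\Bigr).\]
The Schur expansion of $L_j$ is nonnegative and termwise at most that of $\sum_i\Psi_{\beta^j\alpha^i}(1^t)$.

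\smallskip\noindent\textbf{(1).} Suppose that $j\ge\eta d$. Let $\Delta$ be the standard simplex on $[d]\setminus G$, whose class is $\beta$. The simplex $\Delta/\delta$ is covered by $4^d$ cubes of side $1/(\delta d)$, each of which lies in a translate of $P$. Thus $\vol(P+\Delta/\delta)\le8^d\vol P$, and so $\int\beta^j\omega^{d-j}\le8^d\delta^jv$. These $L_j$ contribute at most $(d+1)^2\,8^d(1+z_0)^d\delta^{\eta d}$ to $|h(ze^{i\theta})|$. Since $A(z)\ge z_0^{-d}$, this is acceptable for small $\delta$.

\smallskip\noindent\textbf{(2).} Suppose that $j<\eta d$. On $D_F$, the class $\alpha$ comes from the first factor and $\beta$ from the second. Apply Lemma~\ref{sculpt} to the first factor. This writes $L_j$ as a signed sum of admissible polynomials $\pi$, each a multiple of some $\sg_a(1^t)\sch_\nu(1^t)$ and of degree at least $d-j-R$. Since $|\sch_\nu(1^t)|\le|\sch_\nu(1^{t'})|$, we have
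\[\sum_\pi|\pi(t)|\le d^{O(1)}\sum_{i\le R+1}|\Psi_{\beta^j\alpha^i}(1^{t'})|.\]
Let $w_\pi$ be the weight of $\pi$ divided by $v$. By~\eqref{abs} and~\eqref{dom},
\begin{equation}\label{mass}
\sum_\pi w_\pi q_\pi(z)\le d^{O(1)}(2z_0)^jA(z)\qquad\text{for }(2z_0)^{-1}\le z\le z_0.
\end{equation}
This follows directly when $|1-z|\ge1/d$, and changing $z$ by $O(1/d)$ costs a constant factor. The contribution of $\pi$ to $|h(ze^{i\theta})|$ is at most $(2z_0)^{j+R}w_\pi|q_\pi(ze^{i\theta})|$. We distinguish three kinds of terms.

If $\nu$ is tall, then so is every constituent of $\sch_\mu\sch_\nu$. Restricting the derivation of~\eqref{mass} to these terms, and using Lemma~\ref{shape}, shows that their total is negligible.

If $\pi$ has a root at most $-(1-\eps)d$, then $\deg q_\pi\le\eps d$, and so $q_\pi(z)\le2^{\eps d}q_\pi(z/2)$. Proposition~\ref{product} and $\bar m>0$ give $A(z/2)\le e^{-c_0d}A(z)$, where $c_0$ depends only on $z_0$ and $\bar m$. By~\eqref{mass} at $z/2$, these terms are acceptable when $\eps$ and $\eta$ are small.

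For the remaining terms,~\eqref{limits} shows that $q_\pi$ has variance at least $c(\eps)d$, provided that $\eta\le\eps/2$. Hence $|q_\pi(ze^{i\theta})|\le e^{-c_1d}q_\pi(z)$, with $c_1$ independent of $\eta$ and $\delta$. By~\eqref{mass}, these too are acceptable when $\eta$ is small.
\end{proof}

\subsection{Coefficients away from the mean}
\begin{proposition}\label{far}
Suppose that $k/d\to\varkappa$, where $0<\varkappa<1-p_1$. Then $h_k<h_{k+1}$ if $\varkappa<\bar m$, and $h_k>h_{k+1}$ if $\varkappa>\bar m$.
\end{proposition}
\begin{proof}
Choose $z$ so that the tilt of $q_\Pi$ by $z$ has mean $k$. Then $q_\Pi(z)\le z^k$. Expand $\Pi$ in the binomial basis, and use $\Pi(t)\ge t^d$ and $|\Pi(-t)|\ge(t-r_1)^d$ for $t\ge r_1$. This shows that $q_\Pi$ has mass at least $C^{-d}$ below $k-cd$, and also above $k+cd$. Hence $\log z$ is bounded. It is also bounded away from zero, with the sign of $\varkappa-\bar m$. It therefore suffices to prove that $zh_{k+1}/h_k\to1$.

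Put $\tilde A_i=A_{k+i}z^{k+i}/A(z)$. This is a mixture of tilts of the $q_\lambda$, shifted by $-k$, with weights $\tilde w_\lambda$ and means $\Delta_\lambda$. Proposition~\ref{product} gives $\sum_i\tilde A_ie^{si}\le e^{O(\Lambda)+ds^2/8}$ for $|s|\le1$, and so
\[\tilde w_\lambda\le\exp\bigl(O(\Lambda)-\Delta_\lambda^2/2d\bigr).\]
If $\tilde w_\lambda\ge e^{-o(d)}$, then $\lambda$ is not tall and $\deg q_\lambda\ge k-o(d)$, so that $V_\lambda\ge cd$ by~\eqref{limits}. Some $\lambda$ has $\tilde w_\lambda\ge e^{-O(\sqrt d)}$, and Lemma~\ref{local} then gives $\tilde A_0\ge e^{-O(\Lambda)}$.

Let $M=d^{1-\gamma/3}$. The partitions with $\tilde w_\lambda\le e^{-M^2/4d}$ have total weight $o(\tilde A_0)$. The others have $|\Delta_\lambda|\le M$, so by Lemma~\ref{local} the ratios of their consecutive tilted coefficients near $i=0$ are $1+O(M/d)$. By log-concavity, $\tilde A_i\le2\tilde A_0e^{CM|i|/d}$ for all $i$.

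Now put $g_i=h_{k+i}z^i/A_k$, which vanishes for $|i|>d$. By~\eqref{compare}, we have $g_{-1}+g_0\ge c$ and
\[0\le g_i\le Ce^{CM|i|/d}\le C\exp(C|i|^{1-\gamma/3})\qquad(|i|\le d).\]
Along any subsequence we may thus extract a pointwise limit $g^\infty$, which is bounded and nonzero.

Let $\chi$ be a function on the circle which vanishes near $\theta=0$ and has Fourier coefficients $O(\exp(-|i|^{1-\gamma/4}))$. Such Gevrey functions are dense among the smooth functions vanishing near $0$. By Proposition~\ref{decay}, $\sum_ig_i\hat\chi(i)=O(e^{-cd+O(\Lambda)})$. Dominated convergence gives $\sum_ig_i^\infty\hat\chi(i)=0$. So the Fourier transform of $g^\infty$ is supported at $0$, and $g^\infty$, being bounded, is constant. Therefore $g_1/g_0\to1$.
\end{proof}

\subsection{Coefficients near the mean}
We say that $h$ is \emph{peaked} at $(m,\sigma)$ if there are $\eta>0$ and $k_0=m+O(\sigma)$ such that, for $|k-m|\le\eta\sigma^2$, we have $\nabla h_k\ge0$ when $k\le k_0$ and $\nabla h_k\le0$ when $k>k_0$.

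\begin{proposition}\label{middle}
If $p_1\le1/2$, then $h$ is peaked at $(m,\sigma)$, where $m=(\bar m+o(1))d$ and $\sigma^2=\bar Vd$.
\end{proposition}
\begin{proof}
We verify the hypotheses of Lemma~\ref{mixture} for $A=\EE q_\lambda$. Apply Proposition~\ref{bm} with $k=\kappa=1$ and $B_1=P$, so that $Z_*=v$, and put $m=(d+1)/2-b$. By~\eqref{series}, Theorem~\ref{formula} and $\sinh(s/2)/(s/2)\le e^{s^2/24}$,
\begin{equation}\label{mgf}
A(e^s)\le\mathcal E\,e^{sm+ds^2/24}\qquad(|s|\le1),
\end{equation}
where $\mathcal E\le2e^{C|s|\sqrt d}$, and $\mathcal E\le1+o(1)$ for $s=O(d^{-1/2})$. Together with Corollary~\ref{lln}, this gives $m=(\bar m+o(1))d$ and (M1).

On $\mathcal G_\eps$, we have $q_\lambda(e^s)\ge\exp(sm_\lambda+(1-2\eps)\sigma^2s^2/2)$ for $|s|\le\eps$. Since $\bar V\ge1/18$, we have $d/24\le\frac34\sigma^2$. So~\eqref{mgf} gives
\[\EE\,1_{\mathcal G_\eps}e^{\xi Y}\le\mathcal E\,e^{(1/4+\eps)\xi^2}\qquad(|\xi|\le\eps\sigma).\]
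Markov's inequality gives (M2), and Fatou's lemma gives (M3).

Fix a small $\eps$, and let $J=\lceil\eta d\rceil$ with $\eta$ small in terms of $\eps$. By~\eqref{moments}, removing $j<J$ boxes from $\lambda$ changes the mean and variance by $O(j)$. So~\eqref{dom} gives $|A_{\alpha^j}(e^{i\theta})|\le e^{-cd\theta^2}+e^{-cd}$, with $c$ independent of $\eta$. The sum of the terms $j\ge J$ in~\eqref{expand} is exponentially small on the unit circle. For $|\theta|\le1/2$ this holds because $A_{\alpha^j}(1)\le1$. For $|\theta|\ge1/2$ it follows by subtracting the terms $j<J$ from $h$ and using Proposition~\ref{decay}. Hence
\[|h(e^{i\theta})-A(e^{i\theta})|\le C|\theta|e^{-cd\theta^2}+e^{-cd},\]
and Fourier inversion gives (M4).

For (M5), it remains to bound $\nabla^{j+1}(A_{\alpha^j})_k$ for $1\le j<J$, using~\eqref{dom}. Shapes outside $\mathcal G_\eps$ contribute an exponentially small amount. Fix $\lambda\in\mathcal G_\eps$ and put $\Delta=|k-m_\lambda|/\sigma^2\le2\eps$. Let $\mu$ be the shape of the first $d-j$ entries of $\mathsf T$. Deleting $j$ entries removes at most $j$ descents, so
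\[\EE[q_{\mu,k}\mid\lambda]\le q_{\lambda,k}+\dots+q_{\lambda,k+j}\le C^jq_{\lambda,k}.\]
By Lemma~\ref{local}, the contribution of $\lambda$ is at most
\[q_{\lambda,k}\sum_{1\le j<J}C^j\bigl(\Delta+\sqrt{j/d}\,\bigr)^{j+1}\le C'q_{\lambda,k}(\Delta+1/\sigma)^2,\]
provided that $\eps$ and $\eta$ are small.
\end{proof}

\section{The $h^*$-vector with a large flat of rank one}\label{s6}
\subsection{A hypergeometric decomposition}\label{kernel}
Suppose that $p_1>p_2$, as is the case when $p_1>1/2$. Then $S_1$ has rank one and $N=r_1$ elements. Put $a=d-N$ and $\zeta=a/d$. If $a=0$ then $h=1$, so assume that $a\ge1$.

Let $B_1=P/S_1$, and let $B_2$ be the restriction of $P$ to the complement of $S_1$. These satisfy the hypotheses of Proposition~\ref{bm}. Summing the coordinates in $S_1$ maps $P$ onto an integral polymatroid $P_0\subseteq\RR^{1+a}$. The slice of $tP_0$ at height $t_1$ is $t_1B_1+(t-t_1)B_2$.

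Take a unimodular triangulation of $P_0$, made half-open using a generic interior point. Consider a simplex with $i+1$ vertices at height $1$ and $u+1$ at height $0$, so that $i+u=a$. Let $y$ and $y'$ count its removed facets opposite the two kinds of vertices. Then $y\le i$ and $y'\le u$. Its contribution to the Ehrhart series of $P$ is
\[\frac{z^{y'}}{(1-z)^{u+1}}\sum_{t\ge0}\binom{t+i-y}i\binom{t+N-1}{N-1}z^t=\frac{z^{y'}}{(1-z)^{d+1}}\sum_k\binom{i-y}{k-y}\binom{N-1+y}kz^k.\]
Choose a simplex with probability proportional to $\binom{N-1+i}i$, and put $g=i-y$. Then
\begin{equation}\label{hyper}
a-X=(u-y')+Z,
\end{equation}
where $Z$ counts the marked objects among $i$ drawn without replacement from $d-1-u$, of which $g$ are marked. Given the simplex, $Z$ is a Bernoulli sum.

The number of simplices with a given $u$ is $a!$ times the mixed volume of $a-u$ copies of $B_1$ and $u$ copies of $B_2$. Since $B_2\subseteq2B_1$, it is at most $2^u$ times the number with $u=0$. Therefore
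\begin{equation}\label{utail}
\PP(u=j)\le\bigl(2a/(d-1)\bigr)^j.
\end{equation}

\begin{lemma}\label{gtail}
Suppose that $p_1>1/2$ and $a\to\infty$. There is $\bar g$ with $a/2\le\bar g\le a+o(a)$ such that $\PP(|g-\bar g|\ge x\sqrt a)\le Ce^{-5x^2}$ for $0\le x\le c\sqrt a$. If $p_1<1$, then every limit law of $(g-\bar g)/\sqrt a$ has moment generating function at most $e^{\xi^2/24}$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{bm} with $\kappa=(1,\kappa_2)$, where $\kappa_2=(d-1)/a$ if $p_1<1$ and $\kappa_2=4$ otherwise. Summing over simplices, $Z_*=\sum\kappa_2^{-u-1}$ and
\[Z_0(s)=\sum\frac{e^{-sy-\kappa_2sy'}}{(1-e^{-s})^{i+1}(1-e^{-\kappa_2s})^{u+1}}.\]
By reciprocity, the same sum with $(y,y')$ replaced by $(i+1-y,u+1-y')$ counts interior points, and so is at most $Z_1(s)$. Let $\EE'$ weight the simplices in proportion to $\kappa_2^{-u}$, and put $\bar g=a/2+b$. We obtain
\[\EE'\exp\bigl(\pm s(g-\bar g)-Cs(u+1)\bigr)\le\mathcal E\,e^{as^2/24}\qquad(0<s\le1).\]
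Under $\EE'$, the variable $u$ has exponential tails, as $\kappa_2\ge2+c$. The true law has bounded density with respect to $\EE'$, and this density tends to $1$ for each fixed $u$ if $p_1<1$. The claims follow from Markov's inequality and Fatou's lemma, the upper bound on $\bar g$ from $g\le a$.
\end{proof}

\begin{proposition}\label{middle2}
If $p_1>1/2$ and $a^2/d\to\infty$, then $h$ is peaked at $(a-\zeta\bar g,\sigma)$, where $\sigma^2=\bar g(1-\bar g/d)\zeta(1-\zeta)$.
\end{proposition}
\begin{proof}
Here $\sigma^2$ has order $a^2/d$. Given the simplex, the mean of~\eqref{hyper} is $\zeta g+O(u+1)$. Its variance is $(1+o(1))\sigma^2$ when $|g-\bar g|+u=o(a)$. Since $\zeta\le1/2$, we have $\zeta^2a\le(\frac83+o(1))\sigma^2$. So Lemma~\ref{gtail} and~\eqref{utail} give (M1)--(M3) of Lemma~\ref{mixture}. The limit in (M3) has moment generating function at most $e^{\xi^2/9}$, and is zero if $p_1=1$. The mixture is $h$ itself, so (M4) and (M5) are trivial.
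\end{proof}

\begin{proposition}\label{dominant}
If $p_1=1$, then $h$ is unimodal.
\end{proposition}
\begin{proof}
Here $\zeta\to0$. Put $J=a-X$ and $\nu=\zeta a$. For every simplex $\EE Z\le2\nu$, and $\PP(u\ge j)\le2(3\zeta)^j$ by~\eqref{utail}. Evaluating the generating function of $J$ at $1/(10\zeta)$ gives $\PP(J\ge j)\le2e^a(10\zeta)^j$. By Lemma~\ref{plunnecke} with $i=a$, we have $\PP(J=j)\le\PP(J=j-1)$ for $j\ge a/50$. If $a$ is bounded, the same holds for all $j\ge1$ and we are done. So let $a\to\infty$.

With probability $1-o(1)$, we have $u=0$ and $g=\bar g+o(a)\ge a/3$. For these \emph{typical} simplices and $j\le a/50$, the law $q$ of $J$ satisfies
\begin{equation}\label{typical}
q_j\ge\Bigl(\frac\nu{6j}\Bigr)^je^{-2\nu},\qquad\frac{q_{j+1}}{q_j}=\frac{(g-j)(a-j)}{(j+1)(N-g+j)}.
\end{equation}
Suppose that $\max(1,20\nu)\le j\le a/50$. Typical simplices have $q_{j+1}\le q_j/2$. Any simplex with $q_{j+1}>q_j$ has mean greater than $j$, and hence has $u>j-2\nu$. It follows that $\PP(J=j+1)\le\PP(J=j)$ provided that
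\[j\log(a/18j)\ge2\nu\log(1/\zeta)+\log8.\]
The left side increases with $j$ in this range, and the inequality holds at $j=\max(1,20\nu)$.

It remains to consider $j<\max(1,20\nu)$. If $\nu$ converges, then $J$ converges to a Poisson variable. This is either zero or strictly log-concave, and unimodality follows.

If $\nu\to\infty$, Proposition~\ref{middle2} covers $|j-\zeta\bar g|\le\eta\nu$, for some $\eta>0$. For the other $j\le20\nu$, a simplex whose mean is within $\eta\nu/2$ of $\zeta\bar g$ contributes to $\PP(J=j+1)-\PP(J=j)$ with the required sign. By~\eqref{typical}, typical simplices contribute at least $e^{-C\nu}$ in absolute value. The remaining simplices have probability at most $e^{-ca}+2(3\zeta)^{c\nu}$, which is smaller.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that there is a sequence of counterexamples with $d\to\infty$. By Proposition~\ref{dominant}, $p_1<1$. By Proposition~\ref{middle} or~\ref{middle2}, $h$ is peaked at some $(m,\sigma)$ with $\sigma^2$ of order $d$. In either case $(X-m)/d\to0$ in probability, so $m/d\to\bar m$.

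Passing to a subsequence, there is $k$ with $k/d\to\varkappa$ such that either $\varkappa<\bar m$ and $h_k>h_{k+1}$, or $\varkappa>\bar m$ and $h_k<h_{k+1}$. By Proposition~\ref{far} and the formula for $\deg h$, we have $\varkappa=0$ or $\varkappa=1-p_1$. In the latter case $p_1\ge1/2$, by~\eqref{half}. Put $i=\lceil1.1\,\bar md\rceil$, so that $\PP(X\le i)\to1$. There are three cases.

\smallskip\noindent\textbf{(1).} Suppose that $\varkappa=0$. By~\eqref{tails} and Proposition~\ref{product}, for every $\tau>0$,
\[\limsup\frac1d\log\PP(X\le k)\le1+\Bigl(1-\sum_lp_l\Bigr)\log\tau+\sum_l\int_0^{p_l}\log(\tau+y)\,dy.\]
As $\tau\to0$, the right side tends to $-\infty$ if $\sum p_l<1$, and otherwise to $\sum p_l\log p_l\le-\sum p_l(1-p_l)=-2\bar m$. Since $1.1\log3<2$, Lemma~\ref{plunnecke} gives $h_k\le h_{k+1}$, a contradiction.

\smallskip\noindent\textbf{(2).} Suppose that $\varkappa=p_1=p_2=1/2$. The same two results give $\PP(X>k)\le2^{-d+o(d)}$. Since $\bar m=1/4$, Lemma~\ref{plunnecke} gives $h_k\ge h_{k+1}$, a contradiction.

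\smallskip\noindent\textbf{(3).} Otherwise $p_1>p_2$. In the notation of Section~\ref{kernel}, both $a$ and $N$ have order $d$, and $a-o(d)\le k<a$. If $X$ has conditional mean greater than $k-1$ on a simplex, then~\eqref{hyper} gives $u-y'+g^2/d=o(d)$, so $y+y'=a-o(d)$. By~\eqref{tails} for $P_0$, the number of such simplices is at most $\vol(tP_0)$ for some $t=o(d)$. This is a negligible fraction of all the simplices, of which there are at most $v$. Each contributes at most $2^d$ to $vh_{k+1}$.

Every other simplex contributes nonnegatively to $v(h_k-h_{k+1})$. It contributes at least $1$ if it contributes to $h_a$. By~\eqref{box},
\[vh_a=L^\circ(N+1)\ge\prod_{l=1}^d\lfloor N/\rho_l\rfloor\ge(N/2e)^d\vol P\ge C^{-d}v.\]
So at least $(2C)^{-d}v$ simplices contribute to $h_a$. Hence $h_k>h_{k+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
There are finitely many matroids on fewer than $d_0$ elements. Now fix $m<d_0$, and let $P=\widehat\Pi(z_1,\dots,z_m)$ with largest entry $z_1$. As $P$ contains the cube of side $z_1/m$, we have $t^m\le L(t)/\vol P\le(t+m/z_1)^m$. So as $z_1\to\infty$, the vector $m!\,(h_0,\dots,h_m)$ tends to $0$ followed by the Eulerian numbers. These are positive and strictly log-concave, so $h$ is unimodal for large $z_1$.
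\end{proof}

\subsection{Further directions}
The proof uses the anti-blocking property in several places. For a base polytope, the class $\omega-\alpha$ need not be effective, and then~\eqref{expand} can have heavy cancellation even close to $z=1$.

\begin{oproblem}
Remove the restriction on the dimension in Theorem~\ref{main}, and extend the theorem to base polytopes.
\end{oproblem}

\appendix
\section{Auxiliary lemmas}
We finish with the four general results used above.

\begin{lemma}\label{local}
Let $q$ be a Bernoulli sum with mean $m$ and variance $V\to\infty$. Suppose that $\Delta=|k-m|/V\le1/10$. Then, uniformly,
\begin{gather*}
q_k\asymp V^{-1/2}\exp\Bigl(-(1+O(\Delta))\frac{(k-m)^2}{2V}\Bigr),\qquad
\frac{\nabla q_k}{q_k}=-(1+O(\Delta))\frac{k-m}V+o(V^{-1/2}),\\
|\nabla^jq_k|\le C^j\bigl(\Delta+\sqrt{j/V}\,\bigr)^jq_k\qquad(j\ge1).
\end{gather*}
\end{lemma}
\begin{proof}
Choose $z=e^s$ so that the tilt has mean $k$. Its variance is $V'=Ve^{O(s)}$. Hence $s=(1+O(\Delta))(k-m)/V$, and $q(z)z^{-k}$ is the exponential factor above. Let $\phi$ be the centered characteristic function of the tilt. By Cauchy's formula,
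\[\nabla^jq_k=\frac{q(z)z^{-k}}{2\pi}\int_{-\pi}^\pi(1-ze^{i\theta})^j\phi(\theta)\,d\theta.\]
Now use $|\phi(\theta)|\le e^{-cV\theta^2}$, $\phi(\theta/\sqrt{V'})\to e^{-\theta^2/2}$ and $|1-ze^{i\theta}|\le C(|s|+|\theta|)$.
\end{proof}

\begin{lemma}\label{mixture}
Let $A=\EE q$ be a mixture of Bernoulli sums with means $m_q$ and variances $V_q$, and let $\sigma\to\infty$. Put $Y=(m_q-m)/\sigma$, and let $\mathcal G_\eps$ be the event that $|m_q-m|$ and $|V_q-\sigma^2|$ are at most $\eps\sigma^2$. Suppose that, for all small $\eps>0$, with $C$ independent of $\eps$:
\begin{enumerate}
\item[(M1)] $\PP(\mathcal G_\eps)\ge1-e^{-c\sigma^2}$.
\item[(M2)] $\PP(|Y|\ge x)\le Ce^{-3x^2/4}$ for $0\le x\le c\sigma$.
\item[(M3)] $Y$ converges in law to a variable $Y_0$ with $\EE e^{\xi Y_0}\le e^{\xi^2/4}$ for all real $\xi$.
\item[(M4)] $\sigma^{j+1}\nabla^j(h-A)_k\to0$ uniformly in $k$, for $j=1,2$.
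\item[(M5)] $|\nabla(h-A)_k|\le C\,\EE\bigl[1_{\mathcal G_\eps}q_k(|k-m_q|/\sigma^2+1/\sigma)^2\bigr]+e^{-c\sigma^2}$ for $|k-m|\le\eps\sigma^2$.
\end{enumerate}
Then $h$ is peaked at $(m,\sigma)$.
\end{lemma}
\begin{proof}
Write $k=m+x\sigma$. Let $\varphi$ be the density of the sum of $Y_0$ and an independent standard normal variable. By Fourier inversion, (M1), (M3) and (M4), we have $\sigma^{j+1}\nabla^jh_k-\varphi^{(j)}(x)\to0$ uniformly, for $j=1,2$.

By (M3), $\EE Y_0=0$ and $\EE Y_0^2\le1/2$. With $U=(Y_0-x)^2$, we have
\[\sqrt{2\pi}\,\varphi''(x)=\EE(U-1)e^{-U/2}\le e^{-1/2}\,\EE(U-1)\le0\qquad(x^2\le\tfrac12).\]
Equality would force $x^2=\EE Y_0^2=1/2$ and $Y_0=x\pm1$. Then $\EE Y_0^3\ne0$, which contradicts (M3). So $\varphi''<0$ on a neighborhood of this interval.

The function $\psi(x)=\log\EE e^{xY_0-Y_0^2/2}=\log(\sqrt{2\pi}\,\varphi(x))+x^2/2$ is convex. Jensen's inequality gives $\psi\ge-1/4$. The bound $-Y_0^2/2\le-xY_0/3+x^2/18$ and (M3) give $\psi(x)\le x^2/6$. So for $x>1/\sqrt2$,
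\[\psi'(x)\le\frac{\psi(3x)-\psi(x)}{2x}\le\frac{6x^2+1}{8x}<x,\]
that is, $\varphi'(x)<0$. Similarly $\varphi'(x)>0$ for $x<-1/\sqrt2$. Hence, for any fixed $K\ge1$, $\nabla h_k$ changes sign exactly once for $|x|\le K$.

Now let $K\le x\le\eta\sigma$, and fix a small $\eps$. We estimate $\nabla h_k$ using Lemma~\ref{local} and (M5). A term $q\in\mathcal G_\eps$ with $Y\le x-1$ contributes at most $-q_k/2\sigma$. Those with $Y$ bounded by a large constant have probability at least $1/2$, and contribute at most $-c\sigma^{-2}e^{-2x^2/3}$ in total. By (M2), the terms in $\mathcal G_\eps$ with $Y>x-1$ contribute at most $C\sigma^{-2}e^{-3(x-1)^2/4}$. The remaining error is $O(e^{-c\sigma^2})$. Thus $\nabla h_k<0$ if $K$ is large and $\eta$ is small. Negative $x$ is treated in the same way.
\end{proof}

\begin{lemma}\label{vc}
For an integral polymatroid on $[n]$, put $\|w\|=\max_F|w(F)|/f(F)$ over nonempty flats. Let $w$ have independent centered entries in $[-2,2]$. Then $\EE\|w\|\le C\sqrt n$. For each $\eps>0$ there is a partition of $[n]$ into $O_\eps(1)$ blocks such that $\EE\|w-\bar w\|\le\eps\sqrt n$ for all such $w$, where $\bar w$ is obtained by averaging over blocks.
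\end{lemma}
\begin{proof}
The flats of rank at most $k$ have VC dimension at most $k$, since a chain of subsets of a shattered set has strictly increasing closures. Consider the vectors $1_F/f(F)$, with the Euclidean norm divided by $\sqrt n$. Those with $f(F)>1/\delta$ are within $\delta$ of zero. By the covering bound for VC classes~\cite[Chapter~8]{Ve}, the whole family has a $\delta$-net of size $\exp(C\delta^{-1}\log(2/\delta))$. Dudley's entropy integral converges, which gives the first claim.

For the second, take the common level sets of the vectors in a $\delta$-net as blocks. Subtracting block averages is an orthogonal projection. It does not increase covering numbers, and it maps the family into the ball of radius $\delta$. Dudley's integral over $(0,\delta)$ tends to zero with $\delta$.
\end{proof}

The last lemma uses Petridis's proof~\cite{Pe} of Pl\"unnecke's inequality, in the linear setting considered by Lecouvey~\cite{Le}.

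\begin{lemma}\label{plunnecke}
Let $s=\deg h$ and $i\ge1$. If $3^i(s+1)\PP(X\le k)\le\PP(X\le i)$, then $h_k\le h_{k+1}$. If $3^i(s+1)\PP(X>k)\le\PP(X\le i)$, then $h_k\ge h_{k+1}$.
\end{lemma}
\begin{proof}
The Ehrhart ring of $P$ over $\mathbb C$ is a standard graded Cohen--Macaulay domain. By Bertini's theorem, its quotient $R$ by $d-1$ general linear forms is a domain. The Hilbert series of $R$ is $v\,h(z)/(1-z)^2$. Its canonical module is torsion-free, with Hilbert series $v\,z^{d+1}h(1/z)/(1-z)^2$ after a shift. Let $M$ be either of these modules, with $M_t\ne0$. We claim that
\begin{equation}\label{growth}
\dim R_i\le(\dim M_{t+1}/\dim M_t)^i\dim M_t.
\end{equation}

Choose a nonzero subspace $W\subseteq M_t$ minimizing $K=\dim R_1W/\dim W$. We show by induction on $\dim E$ that $\dim ER_1W\le K\dim EW$ for every subspace $E\subseteq R_j$. Write $E=E'\oplus\mathbb Ce$, and put $W'=\{w\in W\mid ew\in E'W\}$. Passing from $E'$ to $E$ increases $\dim EW$ by $\dim W-\dim W'$. It increases $\dim ER_1W$ by at most $\dim R_1W-\dim R_1W'\le K(\dim W-\dim W')$. This completes the induction. Thus $\dim R_i\le\dim R_iW\le K^i\dim W$, which gives~\eqref{growth}.

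We have $\dim R_i\ge v\,\PP(X\le i)$. For the first assertion take $M=R$ and $t=k$. For the second take the canonical module and $t=d-k$. In each case, the hypothesis and~\eqref{growth} give $\dim M_{t+1}\ge3\dim M_t$. Since $\dim M_t$ is nondecreasing, its third difference at $t+1$ is then nonnegative. This third difference is $v(h_{k+1}-h_k)$ in the first case, and $v(h_k-h_{k+1})$ in the second.
\end{proof}

\end{document}
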